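\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\aleq}{\lesssim}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}

\title[Continuity for $n$-Laplace systems with antisymmetric potentials]{A short proof of continuity for $n$-Laplace systems with antisymmetric potentials in Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

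\begin{document}

\begin{abstract}
We give a short proof of a theorem of Martino and Schikorra: a map $u\in W^{1,n}(B^n,\R^N)$ with
\[
-\di(|\g u|^{n-2}\g u)=\Omega\cdot|\g u|^{n-2}\g u
\]
is continuous if $\Omega\in L^{(n,2)}$ is antisymmetric and its zero-order curl lies in $L^{(n,1)}$.

The proof consists in choosing two test functions. The first solves a linear ordinary differential equation in the mollification parameter and removes the potential. The second is a difference of two Lipschitz truncations and gives the decay of $\g u$ in $L^{(n,\infty)}$. No Coulomb gauge, commutator theorem or regularity theory for the $n$-Laplacian is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weakly harmonic maps from a disc into a closed manifold are continuous, by a theorem of H\'elein \cite{Hel}. Rivi\`ere \cite{R07} traced this fact to an algebraic property of the equation. It can be written as $-\Delta u=\Omega\cdot\g u$ with an antisymmetric potential $\Omega\in L^2$, and in two dimensions every $W^{1,2}$-solution of such a system is continuous.

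On a ball $B\subset\R^n$ the conformally invariant energy is $\int_B|\g u|^n$. Its critical points among maps into a manifold solve a system of the form
\begin{equation}\label{eq:pde}
-\di(|\g u|^{n-2}\g u^i)=\sum_{j=1}^N\Omega_{ij}\cdot|\g u|^{n-2}\g u^j\quad\text{in $B$},\qquad \Omega_{ij}=-\Omega_{ji}\in L^n(B,\R^n).
\end{equation}
Rivi\`ere asked in \cite[(III.23)]{R11} whether all $W^{1,n}$-solutions of \eqref{eq:pde} are continuous; the survey \cite{SS17} describes the early partial results. For $n\ge3$ the answer is negative, as was shown recently by Martino--Schikorra \cite{MS26} and by Schlagenhauf \cite{Sch26}. In one of the examples of \cite{MS26} the potential lies in the Lorentz space $L^{(n,q)}$ for every $q>2$.

For $q=2$ there is the following positive result, \cite[Theorem 1.2]{MS}. Here $\Rz_\alpha=\partial_\alpha(-\Delta)^{-1/2}$ are the Riesz transforms, and $\Omega$ is extended by zero outside $B$.

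\begin{theorem}[Martino--Schikorra]\label{th:main}
Let $n\geq2$, let $B\subset\R^n$ be a ball, and let $u\in W^{1,n}(B,\R^N)$ be a weak solution of \eqref{eq:pde}. Suppose that $\Omega\in L^{(n,2)}(B)$ and that
\begin{equation}\label{eq:curl}
\Rz_\alpha\Omega^\beta_{ij}-\Rz_\beta\Omega^\alpha_{ij}\in L^{(n,1)}(B)\qquad\text{for all $i,j,\alpha,\beta$}.
\end{equation}
Then $u$ is continuous in $B$. More precisely, $u\in C^{0,\mu}_{loc}(B)$ for some $\mu=\mu(n,N)>0$.
\end{theorem}

The proof in \cite{MS}, to our knowledge the only one so far, begins by rotating the system with Uhlenbeck's Coulomb gauge \cite{U82}. The solution of the rotated system is then compared with $n$-harmonic functions, in the spirit of Kuusi--Mingione \cite{KM18}. This takes estimates below the natural exponent, which rest on the Coifman--Rochberg--Weiss theorem \cite{CRW}, the Iwaniec--Sbordone stability theorem \cite{IS94} and a Hodge decomposition with boundary conditions. The $C^{1,\alpha}$-theory of the $n$-Laplace system and sharp maximal functions then give an $L^{(n,\infty)}$-estimate, which is iterated together with an $L^{n-\varepsilon}$-estimate. The later work \cite{MS24} on rotated systems builds on the same comparison.

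The proof given here needs none of these tools. We use only basic inequalities in Lebesgue and Lorentz spaces, the Lipschitz truncation, and Morrey's Dirichlet growth theorem.

Condition \eqref{eq:curl} says that locally $\Omega=\g a+E$, with $a$ antisymmetric, $\g a\in L^{(n,2)}$ and $E\in L^{(n,1)}$; see Lemma~\ref{la:hodge}. Given this, Theorem~\ref{th:main} splits into two independent statements. The first is linear and holds for an arbitrary field $V$ in the place of $|\g u|^{n-2}\g u$.

\begin{proposition}\label{pr:linear}
Let $\Omega=\g a+E$ in $B_3$, where $a\in W^{1,n}(B_3,\so(N))$, $E\in L^{(n,1)}(B_3,\so(N)\otimes\R^n)$ and
\[
\|\g a\|_{L^{(n,2)}(B_3)}+\|E\|_{L^{(n,1)}(B_3)}\le\gamma\le1 .
\]
If $V\in L^{n'}(B_3,\R^N\otimes\R^n)$ solves $-\di V=\Omega\cdot V$ in $B_3$, then
\begin{equation}\label{eq:linear}
\Big|\int V:\g\psi\Big|\aleq\gamma\,\|V\|_{L^{(n',\infty)}(B_3)}\,\|\g\psi\|_{(n,1)}
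\end{equation}
for every Lipschitz map $\psi$ with compact support in $B_1$.
\end{proposition}

The second statement does not involve $\Omega$. It says that an inequality like \eqref{eq:linear} forces the gradient to decay.

\begin{proposition}\label{pr:decay}
There is $\theta=\theta(n,N)>0$ with the following property. Let $\delta>0$, and let $u\in W^{1,n}(B_1,\R^N)$ satisfy $\|\g u\|_{L^{(n,\infty)}(B_1)}\le1$ and
\begin{equation}\label{eq:almost}
\Big|\int|\g u|^{n-2}\g u:\g\psi\Big|\le\delta\,\|\g\psi\|_{(n,1)}
\end{equation}
for every Lipschitz map $\psi$ with compact support in $B_1$. Then
\[
\|\g u\|_{L^{(n,\infty)}(B_\tau)}^n\aleq\delta+\tau^\theta\qquad\text{for all $\tau\in(0,\tfrac12]$}.
\]
\end{proposition}

For Proposition~\ref{pr:linear} we leave the equation as it is and correct the test function. We construct $\vp$ with $\g\vp+\Omega\vp\approx\g\psi$ by solving a linear ODE in the mollification parameter, and antisymmetry keeps $\vp$ bounded. The idea of transporting from coarse scales to fine ones comes from Tao's microlocal and caloric gauges for wave maps \cite{T01,T04}. Finding cancellations through an extension to the upper half-space is the method of Lenzmann--Schikorra \cite{LS20}. Test functions with gradient in $L^{(n,1)}$ also appear, together with a Coulomb gauge, in Bayer's work \cite{B26} on $-\Delta u=\Omega\cdot\g u$.

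Proposition~\ref{pr:decay} is an estimate of the same kind as the $L^{(n,\infty)}$-bounds for $n$-Laplace systems with measure data, due to Dolzmann--Hungerb\"uhler--M\"uller \cite{DHM} and reproved by Kilpel\"ainen--Shanmugalingam--Zhong \cite{KSZ}. We do not use these results. Following Lewis \cite{L93}, we test with Lipschitz truncations and integrate over the level of truncation. To reach the endpoint space we truncate at two levels and move them apart. The outcome is a version of Widman's hole filling \cite{W71}, carried out in the values of $|\g u|$ rather than in space. The choice of $L^{(n,\infty)}$ as the norm to iterate is taken from \cite{MS}.

Rotated systems play no role in our proof of Theorem~\ref{th:main}. Nevertheless, the method also recovers \cite[Theorem 1.6]{MS} in a few lines.

\begin{corollary}\label{co:rotated}
Let $Q\in W^{1,n}(B,SO(N))$ and $\tilde\Omega\in L^{(n,1)}(B,\R^{N\times N}\otimes\R^n)$. Every weak solution $u\in W^{1,n}(B,\R^N)$ of $-\di(Q|\g u|^{n-2}\g u)=\tilde\Omega\cdot|\g u|^{n-2}\g u$ is locally H\"older continuous in $B$.
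\end{corollary}

\subsection*{Outline of the paper:} Section~\ref{s:prelim} collects the standard facts we need. Propositions~\ref{pr:linear} and~\ref{pr:decay} are proved in Sections~\ref{s:linear} and~\ref{s:decay}, and combined in Section~\ref{s:iteration} to give Theorem~\ref{th:main}. Section~\ref{s:rotated} treats Corollary~\ref{co:rotated}.

\subsection*{Notation:} We let $n\ge2$, $B_r=B(0,r)$, and $p'=\frac p{p-1}$. We write $X\aleq Y$ if $X\le CY$ with $C=C(n,N)$. The space of antisymmetric $N\times N$ matrices is $\so(N)$. We view $V$ and $\Omega$ as $n$-tuples of vectors $V^\alpha$ and matrices $\Omega^\alpha$, so that
\[
\Omega\cdot V=\sum_\alpha\Omega^\alpha V^\alpha,\qquad V:\g\psi=\sum_\alpha V^\alpha\cdot\partial_\alpha\psi,\qquad(\Omega\vp)^\alpha=\Omega^\alpha\vp\quad\text{for $\vp\in\R^N$}.
\]

\section{Preliminaries}\label{s:prelim}

\subsection{Lorentz spaces}
For $1<p<\infty$ and $1\le q\le\infty$ we use the quasinorm
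\[
\|f\|_{L^{(p,q)}(U)}=\Big\|\lambda\,|\{x\in U:|f(x)|>\lambda\}|^{1/p}\Big\|_{L^q((0,\infty),\,d\lambda/\lambda)},
\]
which is equivalent to the usual norm. For $U=\R^n$ we write $\|f\|_{(p,q)}$. The following facts can be found in \cite[Section 1.4]{G} and \cite{ON}.
\begin{itemize}
\item $L^{(p,q)}$ increases with $q$, and $L^{(p,p)}=L^p$. On a ball, $L^{p_2}\subset L^{(p,q)}\subset L^{p_1}$ if $p_1<p<p_2$. If $f\in L^{(p,q)}$ and $q<\infty$, then $\|f\|_{L^{(p,q)}(U)}\to0$ as $|U|\to0$.
\item H\"older's inequality: $\|fg\|_{L^1}\aleq\|f\|_{(n',\infty)}\|g\|_{(n,1)}$ and $\|fg\|_{(n,1)}\le C_q\|f\|_{(2n,q)}\|g\|_{(2n,q')}$.
\item The Riesz transforms are bounded on $L^{(p,q)}(\R^n)$, and the Riesz potential $If:=|\cdot|^{\frac12-n}*f$ is bounded from $L^{(n,q)}(\R^n)$ to $L^{(2n,q)}(\R^n)$.
\end{itemize}

\subsection{Mollification}
Fix $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$, and set $f_t(x)=\int\rho(y)f(x-ty)\,dy$ for $t>0$. A dot denotes $\partial_t$. Differentiation under the integral gives
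\begin{equation}\label{eq:moll}
|\dot f_t|+|\g f_t|\aleq|\g f|_t .
\end{equation}

\begin{lemma}\label{la:moll}
Let $f,g\ge0$ on $\R^n$ and $1<q<\infty$. Then
\[
\Big\|\int_0^\infty f_t\,dt\Big\|_{L^\infty}\aleq\|f\|_{(n,1)},\qquad
\Big\|\int_0^\infty f_t\,g_t\,dt\Big\|_{(n,1)}\le C_q\,\|f\|_{(n,q)}\|g\|_{(n,q')}.
\]
\end{lemma}

\begin{proof}
The kernel $t^{-n}\rho(z/t)$ is $\aleq t^{-n}$ and vanishes for $t\le|z|$. Hence its norm in $L^1(dt)$ is $\aleq|z|^{1-n}$, and its norm in $L^2(dt)$ is $\aleq|z|^{\frac12-n}$. The first claim follows since $|z|^{1-n}\in L^{(n',\infty)}$. By Minkowski's inequality, $(\int_0^\infty f_t^2\,dt)^{1/2}\aleq If$. So $\int_0^\infty f_tg_t\,dt\aleq If\cdot Ig$, and the second claim follows from H\"older's inequality and the boundedness of $I$.
\end{proof}

\subsection{Lipschitz truncation}
Let $M$ be the Hardy--Littlewood maximal operator. The next lemma is classical; see \cite{AF} or \cite[Section 6.6.3]{EG}.

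\begin{lemma}\label{la:trunc}
Let $v\in W^{1,n}(\R^n,\R^N)$ have compact support, and set $g=M|\g v|$. For every $\lambda>0$ there is a Lipschitz map $w_\lambda:\R^n\to\R^N$ with $|\g w_\lambda|\aleq\lambda$ and $\g w_\lambda=\g v$ a.e.\ in $\{g\le2\lambda\}$. Moreover,
\begin{equation}\label{eq:weak}
\lambda\,|\{g>2\lambda\}|\aleq\int_{\{|\g v|>\lambda\}}|\g v|.
\end{equation}
\end{lemma}

Indeed, $|v(x)-v(y)|\aleq|x-y|(g(x)+g(y))$ off a null set, and $w_\lambda$ is a Lipschitz extension of $v$ from $\{g\le2\lambda\}$. Estimate \eqref{eq:weak} is the weak $(1,1)$ inequality for $|\g v|\chi_{\{|\g v|>\lambda\}}$.

\subsection{The curl condition}

\begin{lemma}\label{la:hodge}
Under the assumptions of Theorem~\ref{th:main} we have $\Omega=\g a+E$, where $a\in W^{1,n}(B,\so(N))$, $\g a\in L^{(n,2)}_{loc}(B)$ and $E\in L^{(n,1)}_{loc}(B,\so(N)\otimes\R^n)$.
\end{lemma}

\begin{proof}
Set $K^{\alpha\beta}=\Rz_\alpha\Omega^\beta-\Rz_\beta\Omega^\alpha$ and $E^\beta=-\sum_\alpha\Rz_\alpha K^{\alpha\beta}$. Both lie in $L^n(\R^n,\so(N))$. Since $\sum_\alpha\Rz_\alpha^2=-\mathrm{Id}$, we have $\Omega^\beta-E^\beta=-\Rz_\beta\sum_\alpha\Rz_\alpha\Omega^\alpha$. This field is curl free, so it equals $\partial_\beta a$ for some $a\in W^{1,n}(B,\so(N))$.

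By \eqref{eq:curl}, the Riesz transforms of $\chi_BK$ lie in $L^{(n,1)}$. Those of $\chi_{\R^n\setminus B}K$ are bounded at $x\in B$ by
\[
C\int_{\R^n\setminus B}\frac{|K(y)|}{|x-y|^n}\,dy\aleq\frac{\|K\|_{L^n}}{\dist(x,\partial B)} .
\]
Thus $E\in L^{(n,1)}_{loc}(B)$, and $\g a=\Omega-E\in L^{(n,2)}_{loc}(B)$.
\end{proof}

\section{Removing the potential: Proof of Proposition~\ref{pr:linear}}\label{s:linear}

Antisymmetry is used in two ways. First, it turns the weak form of $-\di V=\Omega\cdot V$ into
\begin{equation}\label{eq:weakform}
\int V:(\g\vp+\Omega\vp)=0\qquad\text{for all }\vp\in C_c^\infty(B_3,\R^N).
\end{equation}
Second, if $y:(0,1]\to\R^N$ solves $\dot y+Sy=f$ with $S(t)\in\so(N)$, then $y\cdot\dot y=y\cdot f$, and therefore
\begin{equation}\label{eq:ode}
|y(t)|\le|y(1)|+\int_t^1|f(s)|\,ds .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:linear}]
We may assume $\|\g\psi\|_{(n,1)}=1$. Set $A=\chi_{B_3}|\g a|$ and $P=|\g\psi|$. The mollifications $a_t(x)$ and $\psi_t(x)$ are smooth on $B_2\times(0,1]$. For each $x\in B_2$ let $\vp(x,\cdot)$ solve the linear ODE
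\begin{equation}\label{eq:phi}
\dot\vp+\dot a_t\,\vp=\dot\psi_t\quad\text{for $0<t\le1$},\qquad\vp(x,1)=\psi_1(x).
\end{equation}
Then $\vp$ is smooth, and it vanishes where $\dist(x,\operatorname{supp}\psi)\ge1$. So $\vp(\cdot,t)\in C_c^\infty(B_2,\R^N)$ for every $t$. Since $\psi_s\to0$ as $s\to\infty$, we have $|\psi_1|\le\int_1^\infty|\dot\psi_s|\,ds$. Hence \eqref{eq:ode}, \eqref{eq:moll} and Lemma~\ref{la:moll} give
\begin{equation}\label{eq:bounded}
|\vp|\le\int_0^\infty|\dot\psi_s|\,ds\aleq\int_0^\infty P_s\,ds\aleq1 .
\end{equation}

Equation \eqref{eq:phi} is the $t$-component of the relation $d\vp+(da_t)\vp=d\psi_t$. The other components hold up to the error
\[
Z^\alpha:=\partial_\alpha\vp+(\partial_\alpha a_t)\vp-\partial_\alpha\psi_t .
\]
Differentiating \eqref{eq:phi} in $x_\alpha$, we find
\[
\dot Z^\alpha=-\dot a_t\,\partial_\alpha\vp+(\partial_\alpha a_t)\dot\vp=-\dot a_t\,\partial_\alpha\vp+(\partial_\alpha a_t)(\dot\psi_t-\dot a_t\vp).
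\]
Thus $Z^\alpha$ solves an ODE of the same form, in which every term on the right is a product of two first derivatives:
\[
\dot Z^\alpha+\dot a_tZ^\alpha=\big(\dot a_t\,\partial_\alpha a_t-\partial_\alpha a_t\,\dot a_t\big)\vp+(\partial_\alpha a_t)\dot\psi_t-\dot a_t\,\partial_\alpha\psi_t .
\]
At $t=1$ we have $|Z^\alpha|=|(\partial_\alpha a_1)\psi_1|\aleq\|A\|_{L^1}\aleq\gamma$. By \eqref{eq:ode}, \eqref{eq:moll} and \eqref{eq:bounded},
\[
|Z(\cdot,t)|\aleq\gamma+\int_0^1A_s\,(A_s+P_s)\,ds\qquad\text{in }B_2 .
\]
Since $\|A\|_{(n,2)}\le\gamma\le1$ and $\|P\|_{(n,2)}\aleq1$, Lemma~\ref{la:moll} with $q=2$ yields
\begin{equation}\label{eq:Z}
\|Z(\cdot,t)\|_{L^{(n,1)}(B_2)}\aleq\gamma\qquad\text{for all }t\in(0,1].
\end{equation}

Now insert $\vp(\cdot,t)$ in \eqref{eq:weakform}. We have
\[
\g\vp+\Omega\vp=\g\psi_t+Z+E\vp+(\g a-\g a_t)\vp ,
\]
so \eqref{eq:bounded}, \eqref{eq:Z} and H\"older's inequality show that
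\[
\Big|\int V:\g\psi_t\Big|\aleq\gamma\,\|V\|_{L^{(n',\infty)}(B_2)}+\|V\|_{L^{n'}(B_2)}\,\|\g a-\g a_t\|_{L^n(B_2)} .
\]
As $t\to0$, we have $\g\psi_t\to\g\psi$ and $\g a_t\to\g a$ in $L^n(B_2)$. This gives \eqref{eq:linear}.
\end{proof}

\section{Truncation at two levels: Proof of Proposition~\ref{pr:decay}}\label{s:decay}

\begin{proof}[Proof of Proposition~\ref{pr:decay}]
We may assume that $\delta\le1$ and $\int_{B_1}u=0$. Then $\g u$ is bounded in $L^q(B_1)$ for each $q<n$, and $u$ is bounded in $L^q(B_1)$ for each $q<\infty$, by constants depending only on $n,N,q$. Fix $\eta\in C_c^\infty(B_1,[0,1])$ with $\eta=1$ on $B_{1/2}$, and set
\[
v=\eta u,\qquad V=|\g u|^{n-2}\g u,\qquad W=|\g v|^{n-2}\g v,\qquad p=\tfrac{2n}3 .
\]
Note that $\|\g v\|_{(n,\infty)}\aleq1$.

\smallskip\noindent\emph{Step 1: Localization.} We claim that every Lipschitz map $\psi:\R^n\to\R^N$ satisfies
\begin{equation}\label{eq:local}
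\Big|\int W:\g\psi\Big|\aleq\delta\,\|\g\psi\|_{L^{(n,1)}(B_1)}+\|\g\psi\|_{L^p(B_1)} .
\end{equation}
After subtracting a constant from $\psi$, the Sobolev--Poincar\'e inequality gives $\|\psi\|_{L^{2n}(B_1)}\aleq\|\g\psi\|_{L^p(B_1)}$. Write
\[
\int W:\g\psi=\int V:\g(\eta^{n-1}\psi)-\int V:(\psi\otimes\g\eta^{n-1})+\int(W-\eta^{n-1}V):\g\psi .
\]
By \eqref{eq:almost}, the first integral is $\aleq\delta\|\g\psi\|_{L^{(n,1)}(B_1)}+\|\psi\|_{L^{2n}(B_1)}$. The second is $\aleq\|\psi\|_{L^{2n}(B_1)}$, because $(2n)'<n'$. In the third, $|\g v-\eta\g u|\aleq|u|$ implies $|W-\eta^{n-1}V|\aleq|u|\,(|u|+|\g u|)^{n-2}$. This is bounded in $L^{p'}(B_1)$, since $\frac1{p'}=1-\frac3{2n}>\frac{n-2}n$. So \eqref{eq:local} holds.

\smallskip\noindent\emph{Step 2: One level.} For $\lambda>0$ define
\[
h(\lambda)=\lambda\int_{\{|\g v|>\lambda\}}|\g v|^{n-1},\qquad H(\lambda)=\int|\g v|^{n-1}\min\{|\g v|,\lambda\}=\int_0^\lambda h(\kappa)\,\frac{d\kappa}\kappa .
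\]
The function $H$ is nondecreasing, and it is bounded because $\g v\in L^n$. The bound $\|\g v\|_{(n,\infty)}\aleq1$ and the layer-cake formula give $h\aleq1$. Take $g$ and $w_\lambda$ from Lemma~\ref{la:trunc}. By \eqref{eq:weak},
\begin{equation}\label{eq:bad}
\lambda^n|\{g>2\lambda\}|\aleq h(\lambda)\aleq1 .
\end{equation}
The functions $W:\g w_\lambda$ and $|\g v|^{n-1}\min\{|\g v|,\lambda\}$ are both $\aleq\lambda|\g v|^{n-1}$ in absolute value. They agree a.e.\ where $|\g v|\le\lambda$ and $g\le2\lambda$. So the integral of their difference is $\aleq h(\lambda)+\lambda^n|\{g>2\lambda\}|$. By \eqref{eq:bad}, there is $C_0=C_0(n,N)\ge1$ such that
\begin{equation}\label{eq:one}
\Big|\int W:\g w_\lambda-H(\lambda)\Big|\le C_0\,h(\lambda).
\end{equation}
We set $\sigma=\frac1{2C_0}\le\frac12$.

\smallskip\noindent\emph{Step 3: Two levels.} Let $0<\lambda<\Lambda$ and $\psi=w_\Lambda-w_\lambda$. Since $|\g v|\le g$ a.e., Lemma~\ref{la:trunc} shows that
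\[
|\g\psi|\aleq f:=\min\{g,\Lambda\}\,\chi_{\{g>2\lambda\}} .
\]
By \eqref{eq:bad}, $|\{f>\kappa\}|\aleq\max\{\kappa,\lambda\}^{-n}$ for all $\kappa>0$, and this set is empty for $\kappa\ge\Lambda$. Therefore
\[
\|f\|_{(n,1)}\aleq1+\log\frac\Lambda\lambda,\qquad\|f\|_{L^p(B_1)}\aleq\min\{1,\lambda^{1-\frac np}\}=\min\{1,\lambda^{-\frac12}\}\le\lambda^{-\sigma}.
\]
We use $\psi$ in \eqref{eq:local} and apply \eqref{eq:one} at both levels. The result is
\begin{equation}\label{eq:two}
H(\Lambda)-H(\lambda)\le C_0\big(h(\Lambda)+h(\lambda)\big)+C\delta\Big(1+\log\frac\Lambda\lambda\Big)+C\lambda^{-\sigma}.
\end{equation}

\smallskip\noindent\emph{Step 4: Hole filling.} Fix $\lambda>0$ and let $D(t)=H(e^t\lambda)-H(e^{-t}\lambda)$ for $t>0$. This function is bounded and Lipschitz, and $D'(t)=h(e^t\lambda)+h(e^{-t}\lambda)$ a.e. So \eqref{eq:two}, at the levels $e^{\pm t}\lambda$, bounds $D-C_0D'$ from above. Since $2\sigma C_0=1$, we obtain
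\[
-\frac d{dt}\big(e^{-2\sigma t}D\big)=2\sigma e^{-2\sigma t}(D-C_0D')\aleq e^{-2\sigma t}\big(\delta(1+t)+\lambda^{-\sigma}e^{\sigma t}\big).
\]
Integration over $(1,\infty)$ gives $D(1)\aleq\delta+\lambda^{-\sigma}$. On the other hand,
\[
D(1)\ge H(\lambda)-H(\lambda/e)\ge(1-e^{-1})\,\lambda^n|\{|\g v|>\lambda\}| .
\]
Now let $\tau\le\frac12$. Since $v=u$ on $B_\tau$, and $|B_\tau|\aleq\tau^n$, we conclude that for all $\lambda>0$
\[
\lambda^n|\{x\in B_\tau:|\g u(x)|>\lambda\}|\aleq\min\{\delta+\lambda^{-\sigma},\,\lambda^n\tau^n\}.
\]
Use the first bound if $\lambda\ge\tau^{-1/2}$ and the second otherwise. This proves the claim with $\theta=\sigma/2$.
\end{proof}

\section{Morrey decay: Proof of Theorem~\ref{th:main}}\label{s:iteration}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\gamma\in(0,1]$ and $\tau\in(0,\frac12]$ be constants to be fixed below, and let $x_0\in B$. Write $\Omega=\g a+E$ as in Lemma~\ref{la:hodge}. Choose $R>0$ so small that $U=B(x_0,2R)$ is compactly contained in $B$ and
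\[
\|\g a\|_{L^{(n,2)}(U)}+\|E\|_{L^{(n,1)}(U)}\le\gamma .
\]
For $x\in B(x_0,R)$ and $0<r\le R$, set $\Phi(x,r)=\|\g u\|_{L^{(n,\infty)}(B(x,r))}$. We claim that
\begin{equation}\label{eq:step}
\Phi(x,\tau r/3)^n\le C(\gamma+\tau^\theta)\,\Phi(x,r)^n,\qquad C=C(n,N).
\end{equation}
This is clear if $\Phi(x,r)=0$. Otherwise we rescale $B(x,r)$ to $B_3$ and divide $u$ by $\Phi(x,r)$. The form of the equation and the norms of $\g a$ and $E$ are unchanged, and now $\|\g u\|_{L^{(n,\infty)}(B_3)}=1$. So $V=|\g u|^{n-2}\g u$ has $\|V\|_{L^{(n',\infty)}(B_3)}=1$. Proposition~\ref{pr:linear} gives \eqref{eq:almost} with $\delta=C\gamma$, and Proposition~\ref{pr:decay} gives \eqref{eq:step}.

Fix $\gamma$ and $\tau$, depending only on $n$ and $N$, so that $C(\gamma+\tau^\theta)\le2^{-n}$. Define $\mu\in(0,1)$ by $(\tau/3)^\mu=\frac12$. Iterating \eqref{eq:step}, we get
\[
r^{1-n}\int_{B(x,r)}|\g u|\aleq\Phi(x,r)\le2\Big(\frac rR\Big)^\mu\|\g u\|_{L^n(B)}\qquad\text{for all $x\in B(x_0,R)$, $r\le R$}.
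\]
By Morrey's Dirichlet growth theorem \cite[Theorem 7.19]{GT}, $u$ is of class $C^{0,\mu}$ near $x_0$.
\end{proof}

\section{Application to rotated systems: Proof of Corollary~\ref{co:rotated}}\label{s:rotated}

\begin{proof}[Proof of Corollary~\ref{co:rotated}]
By the argument of Section~\ref{s:iteration}, it suffices to prove \eqref{eq:linear} when $V\in L^{n'}(B_3)$ solves $-\di(QV)=\tilde\Omega\cdot V$ and $\|\g Q\|_{L^n(B_3)}+\|\tilde\Omega\|_{L^{(n,1)}(B_3)}\le\gamma$. Let $\|\g\psi\|_{(n,1)}=1$, and replace \eqref{eq:phi} by
\[
\dot\vp=Q_t\dot\psi_t,\qquad\vp(\cdot,1)=Q_1\psi_1 .
\]
Since $Q_t$ is bounded, $|\vp|\aleq1$ as in \eqref{eq:bounded}. The error $Z^\alpha=\partial_\alpha\vp-Q_t\partial_\alpha\psi_t$ satisfies
\[
\dot Z^\alpha=(\partial_\alpha Q_t)\dot\psi_t-\dot Q_t\,\partial_\alpha\psi_t,\qquad Z^\alpha(\cdot,1)=(\partial_\alpha Q_1)\psi_1 .
\]
So \eqref{eq:Z} follows from Lemma~\ref{la:moll} with $q=n$. Testing the equation with $\vp(\cdot,t)$ gives
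\[
\Big|\int QV:Q_t\g\psi_t\Big|=\Big|\int(\tilde\Omega\cdot V)\cdot\vp-\int QV:Z\Big|\aleq\gamma\,\|V\|_{L^{(n',\infty)}(B_2)} .
\]
As $t\to0$, the left side tends to $|\int V:\g\psi|$, by dominated convergence and $Q^TQ=\mathrm{Id}$.
\end{proof}

\end{document}
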